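\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\half}{\frac12}
\newcommand{\wto}{\rightharpoonup}

\title{\bf A short proof of convergence of Chorin's projection method
to a Leray-Hopf weak solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kuroki and Soga [Numer.\ Math., 2020] proved that a finite difference
version of Chorin's projection method on a bounded Lipschitz domain of
$\R^3$ is always solvable and that, up to a subsequence, its intermediate
velocity converges strongly in $L^2$ to a Leray-Hopf weak solution. They
assumed $h^{3-\alpha}\le\tau$ for the mesh size $h$, the time step $\tau$
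and some $\alpha\in(0,2]$. We give a short, self-contained proof. The
squared distance from the discrete velocity to a fixed solenoidal field has
bounded variation in time, so Helly's theorem makes all these distances
converge. At almost every time the velocity has a solenoidal cluster point,
which must then be its limit. No dual norm, interpolation inequality or
theorem of Aubin-Lions type is used. The proof also removes the scaling
condition, and gives strong convergence of the projected velocity and the
strong energy inequality.

\medskip
\noindent{\bf Keywords:} Navier-Stokes equations; Leray-Hopf weak solution;
Chorin's projection method; finite differences; Helly's theorem

\medskip
\noindent{\bf AMS subject classifications:} 35Q30; 35D30; 65M06; 65M12
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $T>0$. This
paper concerns finite difference approximation of the problem
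\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tv=-(v\cdot\nabla)v+\Delta v+f-\nabla p,\quad \nabla\cdot v=0
&&\text{in }(0,T]\times\Omega,\\
&v(0,\cdot)=v^0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
for a velocity $v$ and a pressure $p$, with arbitrary data
\[
v^0\in L^2_\sigma(\Omega),\qquad f\in L^2_{loc}([0,\infty);L^2(\Omega)^3).
\]
We write $C^\infty_{0,\sigma}(\Omega)$ for the smooth divergence-free fields
with compact support in $\Omega$, and $L^2_\sigma(\Omega)$,
$H^1_{0,\sigma}(\Omega)$ for its closures in $L^2$ and $H^1$. Functions are
extended by zero in space, and $(\cdot,\cdot)$, $\|\cdot\|$ denote the inner
product and norm of $L^2(\R^3)$, for scalars, vectors or matrices. As in
\cite{KS}, a {\it Leray-Hopf weak solution} of \eqref{NS} is a function
$v\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;H^1_{0,\sigma}(\Omega))$
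such that
\begin{equation}\label{weak}
-(v^0,\phi(0))=\int_0^T\Big\{(v,\partial_t\phi)+(f,\phi)
-\sum_{j=1}^3(\partial_jv,\ \partial_j\phi+v_j\phi)\Big\}\,dt
\end{equation}
for every smooth divergence-free field $\phi$ with compact support in
$[-1,T)\times\Omega$. Such solutions were constructed by Leray \cite{Leray}
in the whole space and by Hopf \cite{Hopf} in domains.

The projection method of Chorin \cite{Chorin} and Temam \cite{Temam} splits
each time step in two. A convection-diffusion step gives an intermediate
velocity $u^{n+\half}$, which is then projected to a discretely
divergence-free velocity $u^{n+1}$. Kuroki and Soga \cite{KS} studied a
finite difference version of the method for \eqref{NS}. They proved unique
solvability for all $h,\tau$, and strong $L^2$-convergence of a subsequence
of the intermediate velocities to a Leray-Hopf weak solution when
$h^{3-\alpha}\le\tau$ with a fixed $\alpha\in(0,2]$. The obstacle to strong
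convergence is that the energy controls the gradient of $u^{n+\half}$, while
the equation controls the time increments of $u^n$, and only against
solenoidal fields. They overcame it with an interpolation inequality for
pairs of step functions on different grids, involving a mesh-dependent dual
seminorm. Maeda and Soga \cite{MS} applied the same argument to central
differences, assuming $h^{4-\alpha}\le\tau$.

Later proofs treat other projection schemes. Gallou\"et, Herbin, Latch\'e and
Maltese \cite{GHLM} handle the incremental scheme on MAC grids. They estimate
time translates in a dual seminorm, upgrade the estimate by a lemma of Lions
type, and apply a space-time compactness theorem. Eymard and Maltese
\cite{EM} treat conforming finite elements. Weber \cite{W1} simplifies their
proof and covers the non-incremental finite element scheme, by bounding the
time derivative in a dual space and adapting the Aubin-Lions-Simon lemma.
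She treats the stochastic equations in \cite{W2}.

We return to the scheme of \cite{KS}, unchanged, and prove the following
(Theorems \ref{solv}, \ref{energy}, \ref{strong} and \ref{final}).
{\it The scheme is uniquely solvable and stable with no relation between $h$
and $\tau$. Every sequence $(h,\tau)\to0$ has a subsequence along which both
velocities converge strongly in $L^2((0,T)\times\Omega)^3$ to the same
Leray-Hopf weak solution, and this solution satisfies the strong energy
inequality.} The strong convergence takes three steps.
\begin{enumerate}
\item The squared distance from the projected velocity to a solenoidal test
field has bounded variation in time. By Helly's theorem, along one
subsequence, the distance to every $\phi\in L^2_\sigma(\Omega)$ converges at
every time.
\item By Fatou's lemma and Rellich's theorem, at almost every time $t$ the
velocity has a cluster point $v(t)\in H^1_{0,\sigma}(\Omega)$.
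\item The distance to $\phi=v(t)$ converges and has $0$ as a cluster value,
so it tends to $0$.
\end{enumerate}
Thus the limit is obtained directly as a strong limit. We need no preliminary
weak limit, dual norm, estimate of time translates or interpolation
inequality. Nor do we need a pressure estimate or a discrete Poincar\'e or
Sobolev inequality.

The ingredients have the following sources. Helly's theorem for the energy,
combined with Fatou's lemma, is Leray's own route to strong convergence
\cite[Chapter V]{Leray}; see also \cite{OP}. He constructs a weak limit at
each time and compares its norm with the limit of the energies. We apply
Helly's theorem to distances instead, which makes that construction
unnecessary. Step 3 is the familiar argument for Fej\'er monotone sequences
(cf.\ Opial \cite{Opial}), and measuring variation through distances to fixed
points recalls Ambrosio's metric-valued $BV$ functions \cite{Ambrosio}. Our
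test fields are face averages, the Fortin interpolation used for the MAC
scheme in \cite{MAC}. They are what removes the scaling condition; Weber
\cite{W2} notes the same effect of a Fortin operator for finite elements.
Keeping the numerical dissipation in the energy estimate, in order to compare
the two velocities, is standard \cite{Temam-book,GHLM,W1}. The contribution
here is the short argument that combines these ideas.

Apart from basic real and functional analysis, we quote three classical
facts. The Lipschitz boundary is needed only for the last one.
\begin{Prop}\label{classical}
\begin{enumerate}
\item[\rm(i)] {\rm(Helly \cite[Chapter VIII]{Natanson})} A sequence of real
functions on $[0,T]$ with uniformly bounded values and total variations has a
subsequence that converges at every point.
\item[\rm(ii)] {\rm(Rellich)} The embedding $H^1_0(\Omega)\subset L^2(\Omega)$
is compact.
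\item[\rm(iii)] {\rm(\cite[Chapter I, Theorem 1.6]{Temam-book})}
$H^1_{0,\sigma}(\Omega)=\{w\in H^1_0(\Omega)^3\mid\nabla\cdot w=0\}$.
\end{enumerate}
\end{Prop}

Section 2 introduces the projection and the test fields. Section 3 states and
solves the scheme, and Section 4 gives the energy estimate. Strong
convergence is proved in Section 5, and the limit is identified in Section 6.
The Appendix contains an elementary interpolation lemma.

\section{Discrete Helmholtz-Hodge decomposition}

Let $e^1,e^2,e^3$ be the standard basis and put
$C_r(x):=x+[-\frac r2,\frac r2)^3$. The grid of \cite{KS} and its interior are
\[
\Omega_h:=\{x\in h\Z^3\mid C_{4h}(x)\subset\Omega\},\qquad
I_h:=\{x\in\Omega_h\mid x\pm he^j\in\Omega_h,\ j=1,2,3\}.
\]
A compact subset of $\Omega$ meets $h\Z^3$ only in points of $I_h$ once $h$ is
small. A {\it grid function} is a finitely supported function on $h\Z^3$. We
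always identify it with the step function that takes its value at $y$ on the
cell $y+[0,h)^3$. For functions on the grid or on $\R^3$, set
\[
D_j^\pm g:=\pm\frac{g(\cdot\pm he^j)-g}{h},\qquad
\D g:=(D_1^+g,D_2^+g,D_3^+g),\qquad
\D\cdot w:=\sum_{j=1}^3D_j^-w_j.
\]
A shift of variables gives $(D_j^+g,\tilde g)=-(g,D_j^-\tilde g)$. Let $X_h$
be the space of $\R^3$-valued grid functions that vanish outside $I_h$, and
let
\[
V_h:=\{w\in X_h\mid\D\cdot w=0\text{ on }I_h\}.
\]
Denote by $P_h$ the $L^2$-orthogonal projection onto $V_h$. The next
statement shows that this is the operator $P_h$ of \cite{KS}.

\begin{Thm}\label{HH}
For each $u:\Omega_h\to\R^3$ there is exactly one pair of a field $w\in V_h$
and a scalar grid function $\psi$ vanishing outside $I_h$ such that
$u=w+\D\psi$ on $I_h$. Moreover, $w=P_hu$.
\end{Thm}
\begin{proof}
For $z\in X_h$ and $\psi$ vanishing outside $I_h$, we have
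$(z,1_{I_h}\D\psi)=-(\D\cdot z,\psi)$. Hence $V_h$ is the orthogonal
complement in $X_h$ of the space of fields $1_{I_h}\D\psi$. Decomposing
$1_{I_h}u$ gives existence, and shows that $w=P_h(1_{I_h}u)=P_hu$ and that
$1_{I_h}\D\psi$ is unique. If $\D\psi=0$ on $I_h$, then
$\psi(x)=\psi(x+he^1)=\cdots$ until the point leaves $I_h$, so $\psi=0$.
\end{proof}

For $\phi\in C^\infty_{0,\sigma}(\Omega)$, define a grid function $\Pi_h\phi$
by
\[
(\Pi_h\phi)_j(y):=\text{the mean of $\phi_j$ over the face of $C_h(y)$ with
outer normal $e^j$}.
\]

\begin{Lemma}\label{test}
We have $\Pi_h\phi\in V_h$ for all $h$ below a threshold that depends only on
the support of $\phi$. With an absolute constant $C$,
\[
\|\Pi_h\phi-\phi\|_{L^\infty}+\|\D\Pi_h\phi-\nabla\phi\|_{L^\infty}
\le Ch\|\phi\|_{C^2}.
\]
\end{Lemma}
\begin{proof}
The divergence theorem gives
$h^3\,\D\cdot\Pi_h\phi(y)=\int_{C_h(y)}\nabla\cdot\phi\,dx=0$. If
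$\Pi_h\phi(y)\ne0$, then $y$ is within distance $h$ of the support of $\phi$,
so $y\in I_h$ for small $h$. Finally, $(\Pi_h\phi)_i(y)$ and
$D_j^+(\Pi_h\phi)_i(y)$ are averages of $\phi_i$ and $\partial_j\phi_i$,
respectively, over points within distance $2h$ of $y$.
\end{proof}

\section{Discrete problem}

Let $\tilde u^0\in X_h$ be the mean of $v^0$ over $C_h(x)$ at each $x\in I_h$.
Let $f^{n+1}$ be the mean of $f$ over $(n\tau,n\tau+\tau)\times C_h(x)$ at
each $x\in\Omega_h$, and zero at the other grid points. The scheme of
\cite{KS} starts from $u^0:=P_h\tilde u^0$. For $n=0,1,\ldots$, it seeks
$u^{n+\half}\in X_h$ such that, on $I_h$,
\begin{equation}\label{scheme}
\begin{split}
\frac{u^{n+\half}-u^n}{\tau}
={}&-\half\sum_{j=1}^3\Big\{\big(u^n_jD_j^+u^{n+\half}\big)(\cdot-he^j)
+u^n_jD_j^+u^{n+\half}\Big\}\\
&+\sum_{j=1}^3D_j^-D_j^+u^{n+\half}+f^{n+1},
\end{split}
\end{equation}
and then sets $u^{n+1}:=P_hu^{n+\half}$. Introduce the form
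\begin{equation}\label{form}
a_h(u;w,z):=\sum_{j=1}^3
\Big(D_j^+w,\ D_j^+z+u_j\,\frac{z+z(\cdot+he^j)}{2}\Big).
\end{equation}
Taking the inner product with $z$ and shifting variables, we see that
\eqref{scheme} is equivalent to
\begin{equation}\label{var}
(u^{n+\half}-u^n,z)=\tau(f^{n+1},z)-\tau a_h(u^n;u^{n+\half},z)
\quad\text{for all }z\in X_h.
\end{equation}

\begin{Thm}\label{solv}
For all $h,\tau>0$, the scheme has a unique solution.
\end{Thm}
\begin{proof}
Let $u\in V_h$ and $w\in X_h$. Since
$D_j^+w\cdot(w+w(\cdot+he^j))=D_j^+|w|^2$,
\begin{equation}\label{coercive}
a_h(u;w,w)=\|\D w\|^2-\tfrac12(\D\cdot u,|w|^2)=\|\D w\|^2.
\end{equation}
Each $u^n$ lies in $V_h$. Thus \eqref{var} is a square linear system on $X_h$
whose bilinear form $(w,z)+\tau a_h(u^n;w,z)$ is positive definite.
\end{proof}

Because $u^{n+1}-u^{n+\half}$ is orthogonal to $V_h$, \eqref{var} also gives
\begin{equation}\label{increment}
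(u^{n+1}-u^n,z)=\tau(f^{n+1},z)-\tau a_h(u^n;u^{n+\half},z)
\quad\text{for all }z\in V_h.
\end{equation}

\section{$L^2$-estimate}

From now on $\tau\le T$, so that $[0,T]$ contains a time step. Put
$N:=\lfloor T/\tau\rfloor$ and
\[
K:=\|v^0\|+\int_0^{2T}\|f(t)\|\,dt,\qquad
g^n:=2\|\D u^{n+\half}\|^2+\frac1\tau\|u^{n+\half}-u^n\|^2.
\]
Averaging does not increase the $L^2$-norm. Hence $\|u^0\|\le\|v^0\|$ and
$\sum_{n=0}^N\tau\|f^{n+1}\|\le\int_0^{2T}\|f(t)\|\,dt$.

\begin{Thm}\label{energy}
For $0\le n\le N$,
\begin{gather}
\|u^{n+1}\|^2+\tau g^n\le\|u^n\|^2+2\tau(f^{n+1},u^{n+\half}),\label{E1}\\
\|u^n\|\le K,\qquad\|u^{n+\half}\|\le K,\qquad
\sum_{m=0}^N\tau g^m\le2K^2.\label{E2}
\end{gather}
\end{Thm}
\begin{proof}
Take $z=u^{n+\half}$ in \eqref{var} and use \eqref{coercive}:
\[
(u^{n+\half}-u^n,u^{n+\half})+\tau\|\D u^{n+\half}\|^2
=\tau(f^{n+1},u^{n+\half}).
\]
The identity $2(a-b,a)=\|a\|^2-\|b\|^2+\|a-b\|^2$ and the inequality
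$\|u^{n+1}\|\le\|u^{n+\half}\|$ yield \eqref{E1}. The same display gives
$\|u^{n+\half}\|\le\|u^n\|+\tau\|f^{n+1}\|$, and the first two bounds in
\eqref{E2} follow by induction. Summing \eqref{E1} gives the third.
\end{proof}

\section{Strong convergence}

Write $\delta=(h,\tau)$. For $t\in[n\tau,n\tau+\tau)\cap[0,T]$, set
\[
u_\delta(t):=u^n,\qquad v_\delta(t):=u^{n+\half},\qquad
f_\delta(t):=f^{n+1},\qquad g_\delta(t):=g^n.
\]
The functions $u_\delta$, $v_\delta$ and $D_j^+v_\delta$ are the step
functions $u_\delta$, $v_\delta$ and $w^j_\delta$ of \cite{KS}. We abbreviate
$Q:=(0,T)\times\Omega$.

\begin{Lemma}\label{BV}
Let $\phi\in C^\infty_{0,\sigma}(\Omega)$. The values and the total variation
of $t\mapsto\|u_\delta(t)-\Pi_h\phi\|^2$ on $[0,T]$ are bounded uniformly in
$\tau$ and in small $h$.
\end{Lemma}
\begin{proof}
Put $z:=\Pi_h\phi\in V_h$ and $d^n:=\|u^n-z\|^2$. By Lemma \ref{test}, the
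norms $\|z\|$, $\|z\|_{L^\infty}$ and $\|\D z\|$ are bounded, so the $d^n$ are
bounded. By \eqref{form},
\[
|a_h(u^n;u^{n+\half},z)|
\le\|\D u^{n+\half}\|\,\big(\|\D z\|+K\|z\|_{L^\infty}\big).
\]
Hence \eqref{E1} and \eqref{increment} give, with $C$ depending only on
$\phi$, $\Omega$ and $K$,
\[
d^{n+1}-d^n=\|u^{n+1}\|^2-\|u^n\|^2-2(u^{n+1}-u^n,z)
\le C\tau\big(\|f^{n+1}\|+\|\D u^{n+\half}\|\big).
\]
By \eqref{E2} and the Cauchy-Schwarz inequality, the right-hand sides sum to
at most $CK(1+\sqrt{2T})$. This bounds the sum of the increases of $d^n$.
Since $d^n\ge0$, the sum of the decreases exceeds that of the increases by at
most $d^0$.
\end{proof}

\begin{Thm}\label{strong}
For every sequence $\delta\to0$ there are a subsequence and a function
$v\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;H^1_{0,\sigma}(\Omega))$
such that
\begin{align}
&u_\delta(t)\to v(t)&&\text{in $L^2(\Omega)^3$ for almost every $t$},
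\label{C1}\\
&u_\delta\to v,\quad v_\delta\to v&&\text{in $L^2(Q)^3$},\label{C2}\\
&D_j^+v_\delta\wto\partial_jv&&\text{weakly in $L^2(Q)^3$, $j=1,2,3$}.
\label{C3}
\end{align}
\end{Thm}
\begin{proof}
{\it Step 1: the distances converge.}
Choose a countable set $S\subset C^\infty_{0,\sigma}(\Omega)$ that is dense in
$L^2_\sigma(\Omega)$. Lemma \ref{BV}, Helly's theorem and a diagonal argument
give a subsequence along which $\|u_\delta(t)-\Pi_h\phi\|$ converges for all
$\phi\in S$ and all $t$. We fix this subsequence. Since
$\|\Pi_h\phi-\phi\|\to0$, and since $\|u_\delta(t)-\phi\|$ is $1$-Lipschitz in
$\phi$,
\begin{equation}\label{dist}
\lim_{\delta\to0}\|u_\delta(t)-\phi\|\ \text{ exists for all
$t\in[0,T]$ and all $\phi\in L^2_\sigma(\Omega)$}.
\end{equation}

{\it Step 2: a cluster point exists at almost every time.}
By \eqref{E2} and Fatou's lemma, $\liminf g_\delta(t)<\infty$ for almost every
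$t$. Fix such a $t$ and take a further subsequence, depending on $t$, on which
$g_\delta(t)$ is bounded. Along it, $\|v_\delta(t)\|$ and $\|\D v_\delta(t)\|$
are bounded, and $\|u_\delta(t)-v_\delta(t)\|^2\le\tau g_\delta(t)\to0$. By
Lemma \ref{interp} in the Appendix, $v_\delta(t)$ is within $O(h)$ in $L^2$ of
a bounded sequence of $H^1_0(\Omega)^3$. After one more extraction, that
sequence converges weakly in $H^1_0$, and strongly in $L^2$ by Rellich's
theorem. Call its limit $v(t)$. Then $u_\delta(t)\to v(t)$ in $L^2$ along this
subsequence.

Let $\psi\in C_0^\infty(\Omega)$. Its restriction $\psi_h$ to the grid
vanishes outside $I_h$ for small $h$, and $\D\psi_h\to\nabla\psi$ uniformly.
As $u_\delta(t)\in V_h$, we get
$0=(u_\delta(t),\D\psi_h)\to(v(t),\nabla\psi)$. Thus
$v(t)\in H^1_{0,\sigma}(\Omega)\subset L^2_\sigma(\Omega)$ by Proposition
\ref{classical}\,(iii).

{\it Step 3: the cluster point is the limit.}
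Take $\phi=v(t)$ in \eqref{dist}. The limit exists along the subsequence of
Step 1, which does not depend on $t$, and it is zero by Step 2. This proves
\eqref{C1}.

It follows that $v$ is measurable with $\|v(t)\|\le K$, and dominated
convergence gives $u_\delta\to v$ in $L^2(Q)^3$. By \eqref{E2},
$\int_0^T\|u_\delta-v_\delta\|^2dt\le2K^2\tau$, so \eqref{C2} holds. Finally,
$D_j^+v_\delta$ is bounded in $L^2(Q)^3$ by \eqref{E2}, and for
$\chi\in C_0^\infty(Q)^3$,
\[
\int_0^T(D_j^+v_\delta,\chi)\,dt=-\int_0^T(v_\delta,D_j^-\chi)\,dt
\to-\int_0^T(v,\partial_j\chi)\,dt.
\]
Hence $\partial_jv\in L^2(Q)^3$ and \eqref{C3} holds. Together with Step 2,
this shows that $v\in L^2(0,T;H^1_{0,\sigma}(\Omega))$.
\end{proof}

In particular, if $v_\delta$ converges weakly in $L^2(Q)^3$ along some
sequence $\delta\to0$, then it converges strongly along that whole sequence:
apply Theorem \ref{strong} to each subsequence. This is the form in which
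strong convergence is stated in \cite[Theorem 6.2]{KS}.

\section{Convergence to a Leray-Hopf weak solution}

We first note that, as $\delta\to0$,
\begin{equation}\label{data}
\tilde u^0\to v^0\ \text{ in }L^2(\Omega)^3,\qquad
f_\delta\to f\ \text{ in }L^2(Q)^3.
\end{equation}
Indeed, $v^0\mapsto\tilde u^0$ and $f\mapsto f_\delta$ are linear contractions
on $L^2(\Omega)^3$ and from $L^2((0,2T)\times\Omega)^3$ to $L^2(Q)^3$,
respectively. For continuous data with compact support the convergence is
uniform, and such data are dense.

\begin{Thm}\label{final}
Every limit $v$ in Theorem \ref{strong} is a Leray-Hopf weak solution of
\eqref{NS}. With $v(0):=v^0$, it satisfies
\begin{equation}\label{EI}
\|v(t)\|^2+2\int_s^t\|\nabla v\|^2\,dr\le\|v(s)\|^2+2\int_s^t(f,v)\,dr
\end{equation}
for $s=0$ and almost every $s\in(0,T)$, and almost every $t\in(s,T)$.
\end{Thm}
\begin{proof}
Let $\phi$ be a test field in \eqref{weak}, extended by zero for $t\ge T$. Put
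$z^n:=\Pi_h\phi(n\tau)$, and $\phi_\delta(t):=z^{n+1}$ for
$t\in[n\tau,n\tau+\tau)$. For small $h$, all the $z^n$ lie in $V_h$, so
\eqref{increment} gives
\[
(u^{n+1},z^{n+1})-(u^n,z^n)=(u^n,z^{n+1}-z^n)+\tau(f^{n+1},z^{n+1})
-\tau a_h(u^n;u^{n+\half},z^{n+1}).
\]
Here $z^{n+1}-z^n=\int_{n\tau}^{n\tau+\tau}\Pi_h\partial_t\phi\,dt$,
$z^{N+1}=0$ and $(u^0,z^0)=(\tilde u^0,z^0)$. Summing over $0\le n\le N$, we
obtain
\begin{equation}\label{discweak}
-(\tilde u^0,\Pi_h\phi(0))=\int_0^T\Big\{(u_\delta,\Pi_h\partial_t\phi)
+(f_\delta,\phi_\delta)-a_h(u_\delta;v_\delta,\phi_\delta)\Big\}\,dt.
\end{equation}
By Lemma \ref{test}, the functions $\Pi_h\phi(0)$, $\Pi_h\partial_t\phi$,
$\phi_\delta$ and $D_j^+\phi_\delta$ converge uniformly to $\phi(0)$,
$\partial_t\phi$, $\phi$ and $\partial_j\phi$. In the expression \eqref{form}
for $a_h(u_\delta;v_\delta,\phi_\delta)$, the first factor therefore converges
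weakly to $\partial_jv$ by \eqref{C3}, and the second converges strongly in
$L^2(Q)^3$ to $\partial_j\phi+v_j\phi$ by \eqref{C2}. The remaining terms
converge by \eqref{C2} and \eqref{data}. So \eqref{discweak} tends to
\eqref{weak}.

For \eqref{EI}, let $t$ be a time at which \eqref{C1} holds, and let $s<t$ be
another such time or $0$. Put
$J_\delta:=(\tau\lfloor s/\tau\rfloor,\tau\lfloor t/\tau\rfloor)$. Summing
\eqref{E1} gives
\[
\|u_\delta(t)\|^2+2\int_{J_\delta}\|\D v_\delta\|^2\,dr
\le\|u_\delta(s)\|^2+2\int_{J_\delta}(f_\delta,v_\delta)\,dr.
\]
We have $1_{J_\delta}\D v_\delta\wto1_{(s,t)}\nabla v$ in $L^2(Q)$ and
$\|u_\delta(0)\|\le\|v^0\|$. Weak lower semicontinuity of the norm, together
with \eqref{C1}, \eqref{C2} and \eqref{data}, yields \eqref{EI}.
\end{proof}

\appendix
\section{Appendix: Lipschitz interpolation}

The trilinear interpolant used in \cite{KS} is a moving average of the step
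function. Written this way, its estimates are immediate.

\begin{Lemma}\label{interp}
For $w\in X_h$, the function $\hat w(x):=\int_{[0,1]^3}w(x+hs)\,ds$ belongs to
$H^1_0(\Omega)^3$, and
\[
\|\partial_j\hat w\|\le\|D_j^+w\|,\qquad
\|\hat w-w\|\le h\sum_{j=1}^3\|D_j^+w\|.
\]
\end{Lemma}
\begin{proof}
The operators $M_jg(x):=\int_0^1g(x+she^j)\,ds$ are commuting contractions of
$L^2(\R^3)$ with $\partial_jM_j=D_j^+$. Since $\hat w=M_1M_2M_3w$, the first
bound follows. The support of $\hat w$ lies in the compact set
$\bigcup_{y\in I_h}(y+[-h,h]^3)\subset\Omega$, so $\hat w\in H^1_0(\Omega)^3$.
For $0\le s\le1$, the difference $w(x+she^j)-w(x)$ is either $0$ or
$hD_j^+w(x)$. Thus $\|M_jw-w\|\le h\|D_j^+w\|$, and the second bound follows
from
\[
\hat w-w=M_1M_2(M_3w-w)+M_1(M_2w-w)+(M_1w-w).\qedhere
\]
\end{proof}

\end{document}
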